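# Convergence in the dual problem and a sharp Poincaré–Lyapunov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-nilpotent linear parts for which formal first integrals of an analytic vector field can always be replaced by analytic ones. For every other non-nilpotent linear part that admits formal first integrals, we construct a polynomial system whose nonconstant formal first integrals all diverge. The same criterion decides, in any dimension, when the dual equations of Petek and Romanovski have convergent solutions modulo the Bautin ideal. We also answer a question of Zhang on generic divergence, show that the canonical dual series can diverge at a quadratic center, and settle two conjectures on the dual operator.

## 1. Introduction

First integrals near a singular point are usually found as formal power series, and one must then decide whether convergent ones exist. We study this question for complex analytic systems
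$$\dot x=Lx+f(x),\qquad x\in\mathbb C^n,\quad f(x)=O(|x|^2).\tag{1}$$

For $n=2$ and $L=\operatorname{diag}(p,-q)$, with $p,q$ coprime positive integers, a formal first integral always yields an analytic one. This is the Poincaré–Lyapunov theorem. Hence the analytically integrable systems of a polynomial family form an algebraic set, the variety of the Bautin ideal. Petek and Romanovski [15] identified the first integrals of such a family with the formal solutions of a linear partial differential equation on the parameter space, the dual equation. In this way they expressed analytic integrability as formal solvability of the dual equation. Their results concern the plane and do not address the convergence of the dual series.

In higher dimension the situation is less clear. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be the eigenvalues of $L$, and let $r$ be the rank of the monoid
$$M=\{\mu\in\mathbb N_0^n:\langle\mu,\lambda\rangle=0\}.$$
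There are at most $r$ independent formal first integrals [6], and the systems with $r$ of them again form a variety [7, 11, 18]. Convergence is known when there are $n-1$ integrals [21]. It is also known in several cases going back to Lyapunov, Bruno and Bibikov [3, 4]; see also [7], [12] and [17, Section 6.2].

Zhang [19] considered one zero eigenvalue, the others being nonresonant. He proved convergence when their real parts have one sign, and found divergent examples for specially chosen eigenvalues and non-polynomial $f$. In [20] he proved a dichotomy between convergence and generic divergence in finite-dimensional families, and asked whether divergence is generic among all analytic systems of this type. Further divergent examples in $\mathbb C^3$ are given in [2].

In the present paper we settle the question for every non-nilpotent $L$ and any number of first integrals. The answer depends on the following condition.

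> **(P)** Whenever the convex hull of some of the eigenvalues contains $0$, these eigenvalues satisfy a nontrivial linear relation with nonnegative integer coefficients.

Our main result, Theorem 5.2, states that *$s$ independent formal first integrals always yield $s$ independent analytic ones if and only if $s=r$ and (P) holds.* In every other case where $s$ formal integrals can occur, some polynomial system has them and has no nonconstant analytic first integral. In particular, no Diophantine condition can replace (P). One of the counterexamples is the quadratic system
$$\dot x_1=\pi x_1x_2,\quad \dot x_2=x_2\bigl(1+x_1+(\pi-1)x_2-x_3\bigr),\quad \dot x_3=x_3\bigl(-\sqrt2+x_1+(\pi-1)x_2-x_3\bigr).$$

For a single system, the sufficiency of (P) is close to the classical theorems cited above, and we use the classical method of majorants. We prove it over an arbitrary normed algebra. This gives convergent solutions of the dual equations modulo the Bautin ideal itself, which need not be radical (Theorem 4.2). The converse then shows that (P) is the exact range of validity of the link between the dual problem and analytic integrability (Corollary 5.3).

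Finally, we treat two special cases. Section 6 answers Zhang's question. Section 7 returns to the plane. There we show that the canonical series of [15] diverges for an integrable quadratic system. We also show that Conjecture 2 of [15] holds for weighted homogeneous parametrizations and fails in general. Conjecture 3 of [15] is proved in Remark 3.2.

## 2. Preliminaries

We write $|m|=m_1+\dots+m_n$ for $m\in\mathbb Z^n$ and denote the unit vectors by $e_i$. The matrix $L=\operatorname{diag}(\lambda)+N$ is in Jordan form, with $\lambda\ne0$. Let $U$ be the real span of $M$, and assume $r=\dim U\ge1$. We allow the coefficients of $f$ to lie in a commutative $\mathbb C$-algebra $R$.

Let $D$, $D_L$, $D_N$ be the derivations defined by (1), $Lx$ and $Nx$. Put
$$X_\omega=\sum_i\omega_ix_i\partial_i,\qquad E=\sum_i x_i\partial_i .$$
The *weight* of $x^m$ is $\langle m,\lambda\rangle$, and that of $x^m\partial_i$ is $\langle m,\lambda\rangle-\lambda_i$. Terms of weight zero are *resonant*. Series are *independent* if the exterior product of their differentials is nonzero.

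On homogeneous polynomials of a given degree and weight $\gamma$, the operator $D_L=\gamma+D_N$ is invertible if $\gamma\neq0$. So the lowest homogeneous part of a first integral is resonant, and
$$\text{a first integral whose resonant part vanishes is zero.}\tag{2}$$

By the Poincaré–Dulac theorem, a formal substitution $x\mapsto x+h(x)$ takes (1) to a *normal form*, all of whose terms are resonant. Here $h$ has order at least two and contains only terms of nonzero weight. The usual proof only inverts complex matrices, so it is valid over $R$. The weight components of a first integral of a normal form are again first integrals. By (2), every first integral of a normal form is therefore resonant.

Let $I$ be the set of indices $i$ such that $\mu_i>0$ for some $\mu\in M$, and let $J$ be its complement. Fix $\mu^*\in M$ with support $I$, and put $\Gamma=\sum_{i\in I}\mathbb Z\lambda_i$. Then $\lambda_j\notin\Gamma$ for $j\in J$. Indeed, if $\lambda_j=\langle m,\lambda\rangle$ with $m\in\mathbb Z^I$, then $e_j-m+k\mu^*\in M$ for large $k$. In particular, no Jordan block meets both $I$ and $J$.

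**Definition 2.1.** System (1) is *formally integrable over $R$* if for every $\mu\in M$ it has a first integral $x^\mu+\text{h.o.t.}$ in $R[[x]]$.

For $R=\mathbb C$ the next lemma is essentially known [6, 7, 11].

**Lemma 2.2.**

1. For $R=\mathbb C$, system (1) has at most $r$ independent formal first integrals. It has $r$ if and only if it is formally integrable.
2. If (1) is formally integrable over $R$, then its normal form satisfies
$$\dot x_i=x_i(\lambda_i+\eta_i)\quad(i\in I),\qquad \dot x_j|_{x_J=0}=0\quad(j\in J).$$
Here the $\eta_i$ are resonant series without constant term, and $\sum_{i\in I}\mu_i\eta_i=0$ for all $\mu\in U$.

*Proof.* We may assume that (1) is in normal form. Let $\mu^1,\dots,\mu^r\in M$ be a basis of $U$. The differential of a resonant series is a combination of the $r$ forms $dx^{\mu^k}/x^{\mu^k}$, which gives the bound. If there are $r$ independent first integrals, their differentials span the same space as these forms over the field of fractions. Then $Dx^\mu=0$ for all $\mu\in M$. Conversely, series with lowest terms $x^{\mu^1},\dots,x^{\mu^r}$ are independent.

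In the second statement the integrals $x^\mu+\text{h.o.t.}$ are resonant. Each resonant monomial is an infinite $R$-linear combination of them, so it is a first integral. The identity $\sum_i\mu_i^*x^{\mu^*-e_i}Dx_i=0$ shows that $x_i$ divides $Dx_i$ for $i\in I$. The quotient $\lambda_i+\eta_i$ is resonant, and $Dx^\mu=0$ gives $\sum\mu_i\eta_i=0$. For $j\in J$ the series $Dx_j$ has weight $\lambda_j\notin\Gamma$, so it vanishes at $x_J=0$. ∎

Let $d(m)$ be the $\ell^1$-distance from $m$ to $U$. Since $U\subset\mathbb R^I$, we have $\sum_{j\in J}m_j\le d(m)$.

**Lemma 2.3.** If (P) holds, there is a constant $C$ such that
$$1+d(m)\le C\,|\langle m,\lambda\rangle-\alpha|\tag{3}$$
for all $m\in\mathbb N_0^n$ and $\alpha\in\{0,\lambda_1,\dots,\lambda_n\}$ with $\langle m,\lambda\rangle\ne\alpha$.

*Proof.* The cone $\{\delta\in\mathbb R_{\ge0}^n:\langle\delta,\lambda\rangle=0\}$ is generated by its nonzero elements of minimal support. If $\delta$ is one of them, every element of the cone supported in $\operatorname{supp}\delta$ is a multiple of $\delta$. By (P), $\delta$ is a multiple of an element of $M$. Hence the cone lies in $U$.

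The image of $\mathbb R^n_{\ge0}$ in $\mathbb R^n/U$ is thus a closed polyhedral cone on which $\langle\cdot,\lambda\rangle$ vanishes only at $0$. By compactness, $d(m)\le C_0|\langle m,\lambda\rangle|$ for $m\in\mathbb N_0^n$. The image of $\mathbb Z^n$ in $\mathbb R^n/U$ is a lattice, so every disc contains only finitely many of the numbers $\langle m,\lambda\rangle$. The nonzero values of $|\langle m,\lambda\rangle-\alpha|$ are therefore bounded away from zero, and (3) follows. ∎

We also need a standard fact.

**Lemma 2.4.** Let $Q\in\mathbb C\{x,T\}$ be nonzero. If $\theta\in\mathbb C[[x]]$, $\theta(0)=0$ and $Q(x,\theta)=0$, then $\theta$ converges.

*Proof.* By Artin's theorem [1], a formal solution of an analytic equation agrees to any prescribed order with a convergent solution. Distinct formal roots $\theta'$ give distinct prime factors $T-\theta'$ of $Q$ in $\mathbb C[[x,T]]$, so there are finitely many roots. Hence $\theta$ equals one of the convergent roots. ∎

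## 3. Normal forms of power series and the dual problem

In this section we carry the formal constructions of [15] over to the families
$$\dot x_i=x_i\Bigl(\lambda_i+\sum_{\nu\in S_i}a_{i,\nu}x^\nu\Bigr),\qquad i=1,\dots,n.\tag{4}$$
Here $S_i\subset\mathbb Z^n$ is finite, and its elements satisfy $\nu+e_i\in\mathbb N_0^n$ and $|\nu|\ge1$.

Grade $\mathbb C[a]$ by $\deg a_{i,\nu}=\nu$. A monomial in the homogeneous part $\mathbb C[a]_m$ has ordinary degree between $|m|/\max|\nu|$ and $|m|$. In particular, $\mathbb C[a]_m$ is finite-dimensional. For $\mu\in M$ let $\mathcal V_\mu$ be the space of series $V=\sum V_m$ with $V_m\in\mathbb C[a]_m$ and $m+\mu\in\mathbb N_0^n$. Put
$$\Phi_\mu(V)=\sum_mV_m\,x^{m+\mu}.$$
The dual operators are defined by
$$\Theta_k=\sum_{i,\nu}\nu_k\,a_{i,\nu}\frac{\partial}{\partial a_{i,\nu}},\quad P^*_k=\lambda_k+\sum_{\nu\in S_k}a_{k,\nu},\quad \widehat{\mathcal A}=\sum_kP_k^*\Theta_k,\quad \mathcal A_\mu=\widehat{\mathcal A}+\langle\mu,P^*\rangle .$$
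We have $\Theta_kV_m=m_kV_m$ and
$$D(V_mx^{m+\mu})=\sum_k(m_k+\mu_k)\Bigl(\lambda_k+\sum_\nu a_{k,\nu}x^\nu\Bigr)V_mx^{m+\mu}.$$
Therefore
$$D\circ\Phi_\mu=\Phi_\mu\circ\mathcal A_\mu .\tag{5}$$
For $\lambda=(p,-q)$ and $\mu=(q,p)$ this is Theorem 4.1 of [15].

We say that $V=1+\text{h.o.t.}\in\mathcal V_\mu$ *solves the dual equation modulo* a homogeneous ideal $\mathfrak a$ if all homogeneous components of $\mathcal A_\mu V$ lie in $\mathfrak a$.

There is a unique series $\Psi_\mu$ with resonant part $x^\mu$ such that $D\Psi_\mu$ is resonant. It is found degree by degree by dividing by nonzero weights. The same recursion gives uniqueness over every quotient of $\mathbb C[a]$. It also shows that $\Psi_\mu=\Phi_\mu(V^{\rm can}_\mu)$ for some $V_\mu^{\rm can}=1+\text{h.o.t.}$ As in [15], we call these series *canonical*. The *Bautin ideal* $B$ is the homogeneous ideal generated by the coefficients of all $D\Psi_\mu$, and $\mathbf V(B)$ is the *integrability variety*.

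**Proposition 3.1.** Family (4) is formally integrable over $\mathbb C[a]/\mathfrak a$ if and only if $B\subset\mathfrak a$. For homogeneous $\mathfrak a$, this holds if and only if all dual equations are solvable modulo $\mathfrak a$.

*Proof.* If $B\subset\mathfrak a$, the canonical series give the required integrals and solutions. By (5), solutions of the dual equations give formal integrability. Finally, suppose that (4) is formally integrable modulo $\mathfrak a$. An infinite linear combination of the integrals in Definition 2.1 has resonant part $x^\mu$. By uniqueness it equals $\Psi_\mu$, so $D\Psi_\mu=0$ modulo $\mathfrak a$. ∎

Products of first integrals are first integrals, so it suffices to let $\mu$ run over generators of $M$. For $\lambda=(p,-q)$, the ideal $B$ is therefore the Bautin ideal of [15].

**Remark 3.2.** Each $g\in\mathbb C[a]_m$ satisfies $\widehat{\mathcal A}g=\langle m,P^*\rangle g$. The minimal primes of a $\mathbb Z^n$-homogeneous ideal are homogeneous (compare [15, Proposition 5.6]). Hence every component of $\mathbf V(B)$ is an intersection of invariant hypersurfaces of the dual system $\widehat{\mathcal A}$, defined by homogeneous polynomials. This proves Conjecture 3 of [15], in any dimension.

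## 4. Convergence on the integrability variety

Let $R$ carry a submultiplicative norm with $\|1\|=1$. For $g=\sum g_mx^m$ put $\hat g(t)=\sum\|g_m\|t^{|m|}$. For a vector of series we sum over the components. We call $g$ *convergent* if $\hat g$ is. The symbol $\prec$ denotes coefficientwise inequality. By the usual majorant arguments, convergence is preserved by products, derivatives, substitutions, and inversion of maps tangent to the identity.

**Theorem 4.1.** Assume (P). If $f$ is convergent and (1) is formally integrable over $R$, then for every $\mu\in M$ there is a convergent first integral $x^\mu+\text{h.o.t.}$

*Proof.* Let $\mu\ne0$, and let $C$ be as in (3). After rescaling the coordinates, the entries of $N$ have modulus at most $1/(2C)$. By Lemma 2.2, $N$ vanishes on the block $I$. Write $y=x_I$ and $z=x_J$, and put $\eta_j=0$ for $j\in J$.

*Step 1.* Let $\varphi(y)=(y,0)+h(y)$ be the restriction of the normalizing substitution to $z=0$. By Lemma 2.2, $X_{\lambda+\eta}\varphi=L\varphi+f(\varphi)$, that is,
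$$(X_\lambda-L)h+X_\eta h+(\eta_iy_i)_{i\in I}=f(\varphi).\tag{6}$$
The last term on the left is resonant, and the other two contain no resonant terms. Hence $t\hat\eta\prec\hat f(t+\hat h)$.

Let $h_\gamma$ be the part of $h$ of weight $\gamma\neq0$. On terms of this weight, $X_\lambda-L$ acts as $\gamma-N$. Its inverse has norm at most $2/|\gamma|\le2C$.

The series $X_\eta h_\gamma$ also has weight $\gamma$. We have $X_\eta y^m=\langle m-m',\eta\rangle y^m$ for any $m'\in U$. By (3), $X_\eta h_\gamma$ is therefore majorized by $C|\gamma|\,\hat\eta\,\hat h_\gamma$. Solving (6) for $h_\gamma$ and summing over $\gamma$, we get
$$\hat h\prec2C\bigl(\hat f(t+\hat h)+\hat\eta\hat h\bigr).$$
Thus $v=\hat\eta+\hat h/t$ satisfies $v(0)=0$ and
$$v\prec(2C+1)\,t^{-1}\hat f\bigl(t(1+v)\bigr)+2Cv^2 .$$
Each coefficient on the right involves only earlier coefficients of $v$. So $v$ is majorized by the solution, vanishing at $0$, of the corresponding equation. That solution converges by the implicit function theorem. Hence $h$ and $\eta$ converge.

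*Step 2.* After the convergent substitution $x=\varphi(y)+(0,z)$ we have
$$D=D_L+X_\eta+\sum_{i=1}^n b_i\partial_i,$$
where the $b_i$ are convergent, have order at least two, and lie in the ideal $(z)$. All monomials in $(z)$ have nonzero weight. Hence the equation
$$D_LG=-X_\eta G-H,\qquad H=\sum_ib_i\partial_i(y^\mu+G),\tag{7}$$
has a unique formal solution $G\in(z)$, and its order exceeds $|\mu|$. The series $y^\mu+G$ is a first integral. It remains to prove that $G$ converges.

Let $\tilde g(t,\tau)$ be the majorant of $g$ obtained by setting all $y_i=t$ and all $z_j=\tau$. Consider terms of weight $\gamma$ and degree $k\ge1$ in $z$. By (3), $k\le C|\gamma|$. On these terms $D_N$ has norm at most $k/(2C)\le|\gamma|/2$, so $D_L^{-1}$ has norm at most $2/|\gamma|$. We estimate $X_\eta G$ as in Step 1, multiply by $k$, and sum over $k$ and $\gamma$. This gives
$$\tau\partial_\tau\tilde G\prec2C\bigl(\hat\eta(t)\,\tau\partial_\tau\tilde G+\tilde H\bigr).$$
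Choose a convergent series $\beta$ with nonnegative coefficients such that $\beta(0)=0$, $\hat\eta\prec\beta$ and $\tilde b_i\prec\tau\beta(t+\tau)$ for all $i$. Then
$$\partial_\tau\tilde G\prec2C\beta(t+\tau)\bigl(\partial_t\tilde G+2\partial_\tau\tilde G+|\mu|(t+\tau)^{|\mu|-1}\bigr).\tag{8}$$
Define a convergent series $Z(t)$ with nonnegative coefficients by
$$Z(0)=0,\qquad Z'=2C\beta\,(3Z'+|\mu|t^{|\mu|-1}).$$
Suppose that $\tilde G\prec Z(t+\tau)$ in total degrees less than $j$. Since $\beta(0)=0$, (8) gives $\partial_\tau\tilde G\prec Z'(t+\tau)$ in degree $j-1$. As $\tau$ divides $\tilde G$, it follows that $\tilde G\prec Z(t+\tau)$ in degree $j$. By induction, $G$ converges. ∎

**Theorem 4.2.** Assume (P). For every family (4) and every $\mu\in M$, the dual equation has a solution $V$ modulo $B$ that converges near $a=0$. The series $\Phi_\mu(V)$ is holomorphic in $(x,a)$ near the whole subspace $x=0$, and it is a first integral for every $a\in\mathbf V(B)$.

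*Proof.* Give $\mathbb C[a]$ the $\ell^1$-norm of coefficients, and give $R=\mathbb C[a]/B$ the quotient seminorm. The ideal $B$ is homogeneous and the spaces $\mathbb C[a]_m$ are finite-dimensional. So this seminorm is a norm, it is additive over homogeneous components, and each homogeneous class has a homogeneous representative of the same norm.

By Proposition 3.1 and Theorem 4.1 there is a convergent first integral $x^\mu+\text{h.o.t.}$ over $R$. In its coefficient of $x^{m+\mu}$, keep only the component of degree $m$. The result is again a convergent first integral, because $D$ preserves the grading in which $\deg x^m=-m$.

Lift its coefficients to $V_m\in\mathbb C[a]_m$ without changing their norms. Then $\|V_m\|\le c^{|m|}$ for some $c$. By (5), $V=\sum V_m$ solves the dual equation modulo $B$. The lower bound on the ordinary degrees in $\mathbb C[a]_m$ shows that $V$ converges for small $a$. The upper bound shows that $\Phi_\mu(V)$ converges for small $x$, uniformly for $a$ in any bounded set. ∎

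## 5. Divergent first integrals and the criterion

From now on $R=\mathbb C$. All our counterexamples are obtained by adding a multiple of the Euler field $E$ to a system with known first integrals.

**Lemma 5.1.** Let $\Sigma\subset\mathbb C\setminus\{0\}$ be closed under addition. Let $Y$ be a polynomial field with linear part $L$ and weights in $\Sigma\cup\{0\}$, and let $Y_0$ be its resonant part. Assume that $Y$ annihilates the homogeneous components of every formal first integral of $Y_0$. Let $g$ be a polynomial with weights in $\Sigma$, and put $D=Y+gE$. Then:

1. There is a unique series $\theta$ with weights in $\Sigma$ such that $D\theta=-g$.
2. The formal first integrals of $D$ are the series $H(e^\theta x)$, where $H$ is a formal first integral of $Y_0$.
3. If $\theta$ diverges, every nonconstant formal first integral of $D$ diverges.

*Proof.* The space of series with weights in $\Sigma$ is preserved by $D$, and $D_L$ is invertible on it. This proves the first statement.

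If $H_k$ is homogeneous of degree $k$ and $YH_k=0$, then
$$D(e^{k\theta}H_k)=ke^{k\theta}(D\theta+g)H_k=0.$$
So the series $H(e^\theta x)$ are first integrals.

Conversely, let $DF=0$, and let $F'$ be the part of $F$ with weights outside $\Sigma\cup\{0\}$. Then $DF'=-D(F-F')$ has weights in $\Sigma\cup\{0\}$. Hence $D_L$ annihilates the lowest homogeneous part of $F'$, and so $F'=0$. The resonant part of the equation $DF=0$ now reads $Y_0H=0$, where $H$ is the resonant part of $F$. By (2), $F=H(e^\theta x)$.

If $F$ is convergent and nonconstant, then so is its subseries $H$. Lemma 2.4, applied to $Q=H(e^Tx)-F(x)$, shows that $\theta$ converges. ∎

The map $x\mapsto e^\theta x$ is formally invertible. So $D$ and $Y_0$ have the same number of independent formal first integrals.

**Theorem 5.2.** Let $L$ be non-nilpotent and let $s\ge1$. Suppose that some system (1) with linear part $L$ has $s$ independent formal first integrals. Then the following statements about systems with linear part $L$ are equivalent.

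- (a) Every analytic system with $s$ independent formal first integrals has $s$ independent analytic first integrals.
- (b) Every polynomial system with $s$ independent formal first integrals has a nonconstant analytic first integral.
- (c) $s=r$ and (P) holds.

*Proof.* Lemma 2.2 and Theorem 4.1 show that (c) implies (a), and (a) clearly implies (b). Assuming that (c) fails, we disprove (b) by means of Lemma 5.1. In Cases 1 and 2 the divergence comes from Euler's series. Case 3 uses Poincaré's idea of accumulating resonances [16].

Call $x_i$ an *eigencoordinate* if $D_Nx_i=0$. Every eigenvalue has one. In Cases 1 and 2, $w=x_i$ is an eigencoordinate with $\alpha=\lambda_i\ne0$, and $\Sigma=\{\alpha,2\alpha,\dots\}$. The polynomial $g$ will have weight $\alpha$. The part $\theta_1$ of $\theta$ of weight $\alpha$ is then the unique solution of $Y\theta_1=-g$ of that weight, and it suffices to show that $\theta_1$ diverges.

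*Case 1: $D_N$ does not annihilate all resonant monomials.* No system with linear part $L$ is formally integrable, so $s\le r-1$.

The resonant polynomials form a domain of transcendence degree $r$, on which $D_N$ is a nonzero locally nilpotent derivation. The kernel of such a derivation has transcendence degree $r-1$ [9, Chapter 1]. So $D_L$ has $r-1$ independent first integrals.

Choose a homogeneous resonant polynomial $u$ such that $v=D_Nu\ne0$ and $D_Nv=0$. Put
$$Y=(1-u)D_L,\qquad g=w.$$
Since $D_L\bigl(w\phi(u,v)\bigr)=w(\alpha+v\partial_u)\phi$, we find
$$\theta_1=-w\sum_{k\ge0}\frac{(-1)^kk!\,v^k}{\alpha^{k+1}(1-u)^{k+1}}.$$
Take a point where $vw\neq0$. The flow of $D_N$ preserves $v$ and $w$, and moves this point to one where $u=0$. The restriction of $\theta_1$ to the line spanned by the latter point diverges.

*Case 2: $D_N$ annihilates all resonant monomials and $s<r$.* Let $\mu^1,\dots,\mu^r\in M$ be a basis of $U$, and put $u=x^{\mu^1}$. Since $e_i\notin U$, there is $\omega\in\mathbb R^n$ with $\omega_i=0$, $\langle\mu^1,\omega\rangle=1$ and $\langle\mu^k,\omega\rangle=0$ for $k>1$. Put
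$$Y=D_L+uX_\omega,\qquad g=uw.$$
The first integrals of $Y$ are the series in the monomials $x^\mu$ with $\mu\in M$ and $\langle\mu,\omega\rangle=0$. There are $r-1\ge s$ independent ones. Here $\theta_1=w\phi(u)$ with $\alpha\phi+u^2\phi'=-u$. The solution
$$\phi=\sum_{k\ge1}(-1)^k(k-1)!\,\alpha^{-k}u^k$$
diverges.

*Case 3: $D_N$ annihilates all resonant monomials and (P) fails.* Choose a minimal set of indices $K$ such that $0\in\operatorname{conv}\{\lambda_i:i\in K\}$ and
$$\Sigma=\{\langle\nu,\lambda\rangle:0\ne\nu\in\mathbb N_0^K\}$$
does not contain $0$. By Carathéodory's theorem the points $\lambda_i$, $i\in K$, are affinely independent over $\mathbb R$. Moreover, $\sum_K\delta_i\lambda_i=0$ with $\delta_i>0$ and $\sum\delta_i=1$. We may take the $x_i$, $i\in K$, to be eigencoordinates.

The space $U\cap\mathbb R^K$ is rational and is contained in $\mathbb R\delta$. It is zero, since $0\notin\Sigma$. Hence there is $\omega\in\mathbb R^n$ orthogonal to $U$ with $\omega_i=1$ for $i\in K$. Fix $l\in K$, a nonzero $\mu\in M$, and a number $\varepsilon$ transcendental over $\mathbb Q(\lambda)$. Put $u=x^\mu$, $\sigma=\sum_Kx_i$, and
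$$Y=D_L+(u-\sigma)X_\omega,\qquad g=\varepsilon x_l.\tag{9}$$
Both $Y$ and $Y_0$ annihilate all resonant monomials. So Lemma 5.1 applies, and $D$ has $r$ independent formal first integrals.

We have $Du=\varepsilon|\mu|x_lu$, and $Dx_i=x_i(\lambda_i+u-\sigma+\varepsilon x_l)$ for $i\in K$. Therefore $\theta=\varepsilon\sum_\nu\vartheta_\nu(u)x^\nu$, summed over $0\ne\nu\in\mathbb N_0^K$. Here $\vartheta_{e_l}=-1/(\lambda_l+u)$, $\vartheta_{e_i}=0$ for $i\neq l$, and for $|\nu|\ge2$
$$\bigl(\langle\nu,\lambda\rangle+|\nu|u\bigr)\vartheta_\nu=(|\nu|-1)\sum_{i\in K}\vartheta_{\nu-e_i}-\varepsilon\bigl(|\nu|-1+|\mu|u\partial_u\bigr)\vartheta_{\nu-e_l}.$$
Terms whose index has a negative entry are zero. Thus $\vartheta_\nu$ is a polynomial in $\varepsilon$ with coefficients in $\mathbb Q(\lambda)(u)$, regular at $u=0$.

We claim that $\vartheta_\nu$ has a pole at
$$u_\nu=-\langle\nu,\lambda\rangle/|\nu|$$
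whenever the entries $\nu_i$, $i\in K$, are positive and have greatest common divisor $1$. The residue at $u_\nu$ is a polynomial in $\varepsilon$ over $\mathbb Q(\lambda)$. Since $\varepsilon$ is transcendental, it suffices to show that the constant term of this polynomial is nonzero.

For $\varepsilon=0$ the recursion solves $Y\vartheta=-x_l$. Put
$$\kappa_i=\lambda_i+u,\qquad \rho=1-\sum_Kx_i/\kappa_i,\qquad \xi_i=x_i/\rho .$$
Then $Yu=0$ and $Y\rho=-\sigma\rho$, so $Y\xi_i=\kappa_i\xi_i$. Furthermore,
$$x_l=\frac{\xi_l}{1+\sum_K\xi_i/\kappa_i}=\sum_{\nu_l\ge1}c_\nu\xi^\nu,$$
where each $c_\nu$ is a nonzero multiple of a Laurent monomial in the $\kappa_i$. Hence
$$\vartheta|_{\varepsilon=0}=-\sum_{\nu_l\ge1}\frac{c_\nu\,\xi^\nu}{|\nu|(u-u_\nu)}.$$
The coefficient of $x^\nu$ is $-c_\nu/(|\nu|(u-u_\nu))$ plus contributions of smaller exponents. These contributions have poles only at points $u_{\nu'}$ with $0<|\nu'|<|\nu|$. This includes the zeros $u_{e_i}$ of the $\kappa_i$.

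By affine independence, $u_{\nu'}=u_\nu$ would force $\nu'$ to be proportional to $\nu$. That is impossible, since $\nu$ is primitive. The claim follows.

As $\nu/|\nu|\to\delta$, the poles $u_\nu$ tend to $0$. The vectors $\mu$ and $e_i$, $i\in K$, are linearly independent. So convergence of $\theta$ would imply that the Taylor series of all $\vartheta_\nu$ converge in a common disc. Hence $\theta$ diverges. ∎

**Corollary 5.3.** For $\lambda\ne0$ with $r\ge1$, the following are equivalent.

1. Condition (P) holds.
2. In every family (4), every dual equation has a convergent solution modulo $B$.
3. In every family (4), every system in $\mathbf V(B)$ has a nonconstant analytic first integral.

*Proof.* The first statement implies the second by Theorem 4.2. If $V\in\mathcal V_\mu$ converges, then $\|V_m\|$ grows at most exponentially in $|m|$. So $\Phi_\mu(V)$ converges for every $a$, and the second statement implies the third. If (P) fails, any family containing the system of Case 3 violates the third statement. ∎

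## 6. Systems with one zero eigenvalue

We now turn to the real setting of [19, 20]. Let $L=0\oplus L'$ be a real matrix. Assume that the eigenvalues $\lambda_2,\dots,\lambda_n$ of $L'$ satisfy no nontrivial relation over $\mathbb N_0$. A nonconstant formal first integral exists exactly when the singular point is not isolated. In that case an analytic substitution makes the $x_1$-axis a line of singular points [20].

Let $\mathcal F$ be the Banach space of real $f$ of order at least two that vanish on this axis and have absolutely summable Taylor coefficients. Let $\mathcal F_d\subset\mathcal F$ consist of the polynomials of degree at most $d$.

The next theorem answers the question posed at the end of the introduction of [20]. For the spaces $\mathcal F_d$ it also decides which side of the dichotomy proved there occurs. The passage from one example to generic divergence is the method of Pérez-Marco [14], which is also used in [20].

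**Theorem 6.1.** If $0\notin\operatorname{conv}\{\lambda_2,\dots,\lambda_n\}$, then every $f\in\mathcal F$ gives a system with a nonconstant analytic first integral. Otherwise, the $f$ with this property form a meagre subset of $\mathcal F$, and a set of measure zero in $\mathcal F_d$ for every $d\ge2$.

*Proof.* Put $z=(x_2,\dots,x_n)$. We have $Dx_i\in(z)$ for all $i$, and $D_L$ is invertible on $(z)$. So there is a unique formal first integral $\Psi_f\in x_1+(z)$. Its coefficients of degree $k$ are polynomials of degree less than $k$ in finitely many coefficients of $f$. The same polynomials define $\Psi_f$ for complex $f$.

Here $M=\mathbb N_0e_1$, and (P) says that $0\notin\operatorname{conv}\{\lambda_2,\dots,\lambda_n\}$. The first statement thus follows from Theorem 4.1, on taking real parts.

Assume that (P) fails. By (2), every formal first integral $F$ equals $F(\Psi_f,0)$. By Lemma 2.4, a nonconstant analytic first integral exists only if $\Psi_f$ converges. In that case $f$ lies in one of the closed sets
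$$\mathcal Z_c=\{f:\text{for all }k,\text{ the coefficients of degree }k\text{ of }\Psi_f\text{ have modulus}\le c^k\},\qquad c=1,2,\dots$$
The system $Y+gE$ given by (9) with $u=x_1$ is quadratic and vanishes on the axis. Let $f^*$ be its nonlinear part, which may be complex, written in the original coordinates. Then $\Psi_{f^*}$ diverges.

We use the Bernstein–Walsh inequality [10] in the following form. For a compact set $A\subset\mathbb R^j$ of positive measure and a point $\zeta\in\mathbb C^j$, there is $b\geq 1$ such that $|P(\zeta)|\le b^{\deg P}\max_A|P|$ for all polynomials $P$.

If $\mathcal Z_c\cap\mathcal F_d$ had positive measure, this inequality would make $\Psi_{f^*}$ converge. If $\mathcal Z_c$ had an interior point $f_0$ in $\mathcal F$, we would get the same contradiction from the family
$$f_0+\zeta_1(\operatorname{Re}f^*-f_0)+\zeta_2\operatorname{Im}f^*,$$
with $A$ a small real square and $\zeta=(1,\sqrt{-1})$. So each $\mathcal Z_c$ is nowhere dense in $\mathcal F$ and has measure zero in $\mathcal F_d$. ∎

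## 7. Planar systems

In this section $\lambda=(p,-q)$ and $\mu=(q,p)$, as in [15]. Condition (P) holds, so the dual equation always has a convergent solution modulo $B$. We first show that the canonical series need not be such a solution. Divergence of other canonically normalized objects, for generic resonant systems, was studied by Écalle and Schlomiuk [8]. Here it occurs for an analytically linearizable system.

**Theorem 7.1.** The quadratic system
$$\dot x=px(1-x),\qquad\dot y=-qy(1-y)$$
is analytically integrable, but its canonical first integral diverges. Hence, in a family containing this system, $V_\mu^{\rm can}$ is not congruent modulo $B$ to a convergent element of $\mathcal V_\mu$.

*Proof.* The coordinates $X=x/(1-x)$ and $Y=y/(1-y)$ linearize the system. Every formal first integral is therefore a series in $G=X^qY^p$. Write $\Psi_\mu=\sum_{k\ge1}\chi_kG^k$. Its resonant part is $x^qy^p$, so $\chi_1=1$ and
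$$\sum_{k=1}^j\chi_k\binom{qj-1}{qk-1}\binom{pj-1}{pk-1}=0\qquad(j\ge2).$$
With $b_k=\chi_k/\bigl((qk-1)!\,(pk-1)!\bigr)$, these equations say that
$$\sum_{k\ge1}b_kt^{k-1}=\frac{b_1}{\mathcal J(t)},\qquad\mathcal J(t)=\sum_{j\ge0}\frac{t^j}{(qj)!\,(pj)!}.$$
The entire function $\mathcal J$ has order $1/(p+q)$, so it has a zero by Hadamard's theorem. Thus $\limsup|b_k|^{1/k}>0$, and $\sum\chi_kG^k$ diverges. The last statement follows as in the proof of Corollary 5.3. ∎

For $p=q=1$ we obtain $\Psi_\mu=G-G^2+3G^3-19G^4+\cdots$. Up to sign, the coefficients are the numbers attached by Carlitz [5] to the reciprocal of the Bessel function $J_0$.

Next we consider Conjecture 2 of [15]. Let $W$ be an irreducible variety in the parameter space whose ideal is homogeneous. Let $a=a(t_1,\dots,t_j)$ be a dominant rational parametrization of $W$, with $j=\dim W$. The derivations $\Theta_1,\Theta_2$ act on $\mathbb C(W)$ and extend uniquely to the finite extension $\mathbb C(t)$. The resulting extension of $\mathcal A_\mu$ is the operator $\mathcal A|_W$ of [15].

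The conjecture asserts that a solution $\widetilde V(t)=1+\text{h.o.t.}$ of $\mathcal A|_W(\widetilde V)=0$ implies that the dual equation is solvable on $W$. By Proposition 3.1, the conclusion means that $W\subset\mathbf V(B)$.

Call the parametrization *weighted homogeneous* if the $t_i$ can be given rational degrees so that each $a_{i,\nu}(t)$ is homogeneous of degree $|\nu|$.

**Theorem 7.2.** Let the parametrization be weighted homogeneous. Let $\widetilde V=1+\sum_{d>0}\widetilde V_d$, where $\widetilde V_d\in\mathbb C(t)$ is homogeneous of degree $d$. If $\mathcal A|_W(\widetilde V)=0$, then $W\subset\mathbf V(B)$, and the dual equation has a convergent solution on $W$.

Without weighted homogeneity the conjecture is false, even for a birational polynomial parametrization with $a(0)=0$.

*Proof.* By uniqueness of extensions, $\Theta_1$ and $\Theta_2$ commute on $\mathbb C(t)$, and their sum is the weighted Euler derivation. So they preserve degrees. Put $\Theta=p\Theta_1-q\Theta_2$. The operator $\widehat{\mathcal A}-\Theta$ raises degrees.

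Suppose that $W\not\subset\mathbf V(B)$. On $W$ we then have $\mathcal A_\mu V_\mu^{\rm can}=g+\text{h.o.t.}$, where $g\in\mathbb C[a]_{k\mu}$ for some $k\ge1$, and $g$ does not vanish identically on $W$. The series $\ell=\log(V^{\rm can}_\mu/\widetilde V)$ satisfies
$$\widehat{\mathcal A}\ell=g+\text{h.o.t.}\tag{10}$$
If its lowest term $\ell_d$ has degree $d<k|\mu|$, then $\Theta\ell_d=0$. Together with $(\Theta_1+\Theta_2)\ell_d=d\,\ell_d$, this gives $\Theta_i\ell_d=(d/|\mu|)\mu_i\ell_d$. Hence $\widehat{\mathcal A}\bigl(\ell_d\widetilde V^{d/|\mu|}\bigr)=0$. Subtracting this series from $\ell$ preserves (10) and removes the lowest term.

The degrees have bounded denominators. After finitely many steps, (10) therefore gives an element $\psi\in\mathbb C(t)$ with $\Theta\psi=g$. Derivations commute with the field trace, so we may take $\psi\in\mathbb C(W)$.

Choose $a\in W$ at which $\psi$ is regular and $g\ne0$. The curve $\tau\mapsto(\tau^{\langle\nu,\lambda\rangle}a_{i,\nu})$ lies in $W$, and $g$ is constant on it. So $\psi$ restricts to a rational function of $\tau$ with $\tau\,d\psi/d\tau=g(a)\ne0$, which is impossible. Thus $W\subset\mathbf V(B)$, and Theorem 4.2 supplies the convergent solution.

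For the last statement, take any $k\ge1$ and consider the family
$$\dot x=x\bigl(1+a(xy)^k\bigr),\qquad\dot y=y\bigl(-1+b(xy)^k\bigr).$$
Here $B=\langle a+b\rangle$ and $\mathcal A_\mu=(a+b)(ka\partial_a+kb\partial_b+1)$. The first $k-1$ integrability quantities vanish on $W=\mathbb C^2$, but $W\not\subset\mathbf V(B)$. Use the birational parametrization
$$a=t_1(1+t_2),\qquad b=t_1^2(1+t_2).$$
Then $a\partial_a+b\partial_b=(1+t_2)\partial_{t_2}$. So $\widetilde V=(1+t_2)^{-1/k}$ solves $\mathcal A|_W(\widetilde V)=0$. ∎

In summary, for a non-nilpotent linear part, formal first integrals guarantee analytic ones exactly when there are $r$ of them and (P) holds. The same condition governs convergence in the dual problem. Our counterexamples are in general complex, and we have treated real systems only in Section 6. Nilpotent linear parts are outside the scope of the method; in the plane they are covered by the theorem of Mattei and Moussu [13].
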